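\documentclass[11pt]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm,array}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Rk}{\mathcal{R}_k}
\newcommand{\Sk}{\mathcal{S}_k}
\newcommand{\LH}{\mathcal{L}}
\newcommand{\bb}{\mathsf{b}}
\newcommand{\dle}{\trianglelefteq}
\newcommand{\dge}{\trianglerighteq}
\newcommand{\dlt}{\vartriangleleft}

\begin{document}

\begin{center}
{\Large\bf Euler's partition theorem and the character tables\\[1mm] of symmetric groups}
\end{center}
\begin{center}
Claude\\
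Autonomous unpublished manuscript
\end{center}

\vskip 4mm
\noindent{\bf Abstract.} Wang and Zhang recently found a bijection for Euler's partition theorem which also proves the lecture hall theorem. We show that this bijection is determined by the character table of the symmetric group: it is the permutation in the Bruhat decomposition of the $2$-regular part of the table. More generally, for every modulus $k$ we consider the generalized characters that vanish on permutations having a cycle length divisible by $k$. We construct a basis for them which is triangular, in dominance order, with respect to irreducible characters and conjugacy classes at the same time. The two leading terms are matched by an explicit bijection for Glaisher's theorem. This yields rank formulas for the regular, modular and spin character tables, together with a basic set and a determinant formula for every dominance ideal of regular classes. Theorems of Olsson and of Bessenrodt and Olsson are special cases. In particular, the lecture hall partitions of length $N$ label a basic set for the permutations whose cycle lengths are odd and less than $2N$.

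\section{Introduction}

We write a partition as $\lambda=(\lambda_1,\lambda_2,\ldots,\lambda_l)$, with its parts in weakly decreasing order, and denote its size, length and largest part by $|\lambda|$, $\ell(\lambda)$ and $g(\lambda)$. The product of the parts is denoted $a(\lambda)$. The parts of the conjugate $\lambda'$ are called the columns of $\lambda$. The sum $\lambda+\mu$ is taken termwise, and the union $\lambda\cup\mu$ collects the parts of both partitions. For partitions of the same size, $\lambda\dle\mu$ means that $\lambda_1+\cdots+\lambda_j\leq\mu_1+\cdots+\mu_j$ for all $j$. This is the dominance order, and it is compatible with sums and unions.

Fix an integer $k\geq2$. Let $\Rk$ be the set of partitions with no part divisible by $k$, and let $\Sk$ be the set of partitions in which no part occurs $k$ or more times. As in \cite{WZ}, we call them $k$-regular and $k$-strict. (In representation theory they are called $k$-class regular and $k$-regular.) Those of size $n$ form the sets $\Rk(n)$ and $\Sk(n)$. The following theorem is due to Euler for $k=2$ and to Glaisher \cite{Gla} in general.

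\begin{theorem}\label{thmGla}
The sets $\Rk(n)$ and $\Sk(n)$ have the same cardinality.
\end{theorem}

Bousquet-M\'elou and Eriksson \cite{BE} discovered a finite form of Euler's case. Let $\LH_N$ be the set of lecture hall partitions of length $N$, that is, partitions with at most $N$ parts such that
\[\frac{\lambda_1}{N}\geq\frac{\lambda_2}{N-1}\geq\cdots\geq\frac{\lambda_N}{1}\geq0.\]
Their nonzero parts are distinct.

\begin{theorem}\label{thmBE}
The partitions of $n$ in $\LH_N$ are as numerous as the partitions of $n$ into odd parts less than $2N$.
\end{theorem}

Many bijections are known for these theorems; see \cite{Sav}. Recently Wang and Zhang \cite{WZ} constructed a bijection $\varphi:\mathcal{R}_2\to\mathcal{S}_2$ by repeatedly lowering one part in each block of an odd partition. They proved that it matches five pairs of statistics, and in particular that it restricts to a bijection for Theorem \ref{thmBE} for every $N$. The definition of $\varphi$ gives no hint of the lecture hall inequalities, so one would like to know what this map really is. We answer this question for all moduli. The map extends to a bijection $\varphi:\Rk\to\Sk$, described in Section \ref{secmap}, and we show that $\varphi$ can be read from the character table of the symmetric group $S_n$.

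Let $\chi^\lambda(\nu)$ be the value of the irreducible character $\chi^\lambda$ on permutations of cycle type $\nu$, and let $z_\nu$ be the order of the centralizer of such a permutation. For sets $B$ and $D$ of partitions of $n$, put
\[X(B,D)=\big(\chi^\lambda(\nu)\big)_{\lambda\in B,\ \nu\in D}.\]
We call $B$ a basic set for $D$ if the rows of $X(B,D)$ are linearly independent and the restriction of every $\chi^\lambda$ to $D$ is an integer combination of them. Glaisher's theorem has a well-known counterpart in these terms. The first assertion below follows from the work of James \cite{Jam} when $k$ is prime; see K\"ulshammer, Olsson and Robinson \cite{KOR} for arbitrary $k$. The second is due to Olsson \cite{Ols}; see also \cite{BOS}.

\begin{theorem}\label{thmOls}
The set $\Sk(n)$ is a basic set for $\Rk(n)$, and
\[\det X(\Sk(n),\Rk(n))=\pm\prod_{\mu\in\Rk(n)}a(\mu).\]
\end{theorem}

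Bessenrodt and Olsson \cite{BO} found a companion in which the cycle lengths are bounded but no congruence is imposed. We state it after multiplying by the sign character.

\begin{theorem}\label{thmBO}
Let $D$ be an initial segment of the partitions of $n$ in lexicographic order, and let $B=\{\mu':\mu\in D\}$. Then $B$ is a basic set for $D$, and $\det X(B,D)=\pm\prod_{\mu\in D}a(\mu)$.
\end{theorem}

The lecture hall theorem involves a congruence and a bound together, and neither result covers this situation. Our main theorem does. A generalized character is an integer combination of irreducible characters.

\begin{theorem}\label{thmmain}
For every $\mu\in\Rk(n)$ there is a generalized character $\theta_\mu$ of $S_n$ such that the following hold.
\begin{itemize}
\item[(a)] The difference $\theta_\mu-\chi^{\varphi(\mu)}$ involves only characters $\chi^\lambda$ with $\lambda\dlt\varphi(\mu)$.
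\item[(b)] We have $\theta_\mu(\nu)=0$ unless $\nu\in\Rk$ and $\nu\dle\mu$, and $\theta_\mu(\mu)=\pm z_\mu/a(\mu)$.
\item[(c)] The $\theta_\mu$ form a $\Z$-basis of the generalized characters vanishing outside $\Rk(n)$. Their structure constants for the induction product are nonnegative.
\end{itemize}
\end{theorem}

A subset $D$ of $\Rk(n)$ is called an ideal if it contains every $k$-regular partition dominated by one of its members. A set $B$ of partitions of $n$ is called a filter if it contains every partition dominating one of its members.

\begin{theorem}\label{thmrank}
For every filter $B$ and every ideal $D$,
\[\operatorname{rank}X(B,D)=\#\{\mu\in D:\varphi(\mu)\in B\}.\]
\end{theorem}

List $\Sk(n)$ in decreasing order and $\Rk(n)$ in increasing order, using any total orders that refine dominance. By Theorem \ref{thmrank}, each upper left corner of $X(\Sk(n),\Rk(n))$ has the same rank as the corresponding corner of the permutation matrix of $\varphi$. These ranks determine a permutation, the one in the Bruhat decomposition of the matrix. Thus Gaussian elimination on the character table produces the bijection of Wang and Zhang. The same is true of the Brauer character table when $k$ is prime, and of the spin character table when $k=2$; see Theorem \ref{thmother}.

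\begin{theorem}\label{thmbasic}
For every ideal $D$, the set $\varphi(D)$ is a basic set for $D$, and
\[\det X(\varphi(D),D)=\pm\prod_{\mu\in D}a(\mu).\]
Moreover, the expansion of $\chi^\lambda$ on $D$ involves only those $\chi^\pi$ with $\pi\in\varphi(D)$ and $\pi\dge\lambda$.
\end{theorem}

Theorem \ref{thmOls} is the case $D=\Rk(n)$. Theorem \ref{thmBO} is contained in the case $k>n$, where $\varphi$ is conjugation. For $k=2$ we obtain the lecture hall theorem as a statement about characters.

\begin{theorem}\label{thmLH}
The partitions of $n$ in $\LH_N$ form a basic set for the partitions of $n$ into odd parts less than $2N$. Up to sign, the corresponding minor of the character table is the product of all parts of all these odd partitions.
\end{theorem}

Figure \ref{figS7} illustrates the case $k=2$ and $n=7$. The upper left $4\times4$ corner contains only three marked positions. It is indeed singular, since $\chi^{(4,3)}=4\chi^{(7)}-3\chi^{(6,1)}+2\chi^{(5,2)}$ on the first four classes. The partition $(4,3)$ is not in $\LH_3$. If we replace it by $(4,2,1)\in\LH_3$, the minor has absolute value $135=1\cdot3\cdot9\cdot5$.

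\begin{figure}[ht]
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|ccccc}
&(1^7)&(3,1^4)&(3^2,1)&(5,1^2)&(7)\\ \hline
(7)&\boxed{1}&1&1&1&1\\
(6,1)&6&\boxed{3}&0&1&-1\\
(5,2)&14&2&\boxed{-1}&-1&0\\
(4,3)&14&-1&2&-1&\boxed{0}\\
(4,2,1)&35&-1&-1&\boxed{0}&0
\end{array}
\]
\caption{The $2$-regular character table of $S_7$, with the positions $(\varphi(\mu),\mu)$ marked.}\label{figS7}
\end{figure}

\begin{remark}
The $\theta_\mu$ come from the dual canonical basis of type $A_{k-1}^{(1)}$, whose general theory we quote. Our work is to place part of this basis in the character ring, to prove the two dominance bounds, and to identify the resulting bijection with $\varphi$. None of the proofs in \cite{WZ} is used. That two notions of leading term on one algebra determine a bijection is a principle developed by Berenstein and Grigoriev \cite{BG}. Katth\"an \cite{Kat} proposed to explain the lecture hall theorem through the leading terms of a polynomial algebra.
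\end{remark}

The paper proceeds as follows. Section \ref{secmap} constructs $\varphi$, and Section \ref{secsweep} gives a second description of its inverse. In Section \ref{seccan} we state the facts on canonical bases that we need. In Section \ref{secstr} we show that $\varphi$ translates between two parametrizations of the basis. Theorem \ref{thmmain} is proved in Section \ref{sectri}, and its consequences in Section \ref{secchar}. Section \ref{seccr} contains some remarks and a question.

\section{Bijection}\label{secmap}

Let $\mu\in\Rk$. Following \cite[Section 8.2]{WZ}, we divide its parts into blocks. The first block consists of the largest part $d$ and all other parts that are at least $d-k$, and the remaining parts are divided in the same way. We call the largest part $d$ of a block its top, and $\min(d,k)$ its weight. The $k$-block index $b_k(\mu)$ is the sum of the weights.

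Let $\tau(\mu)\in\Rk$ be obtained by subtracting, in every block, the weight from one copy of the top, and discarding zeros. Put
\[\mathbf{s}(\mu)=\big(b_k(\mu),\,b_k(\tau(\mu)),\,b_k(\tau^2(\mu)),\ldots\big).\]
We will show that $\mathbf{s}(\mu)$ is the conjugate of a $k$-strict partition, which we denote by $\varphi(\mu)$. For $k=2$ this is the map of Wang and Zhang, who also indicated that an extension to all $k$ exists.

\begin{example}\label{exmap}
Let $k=3$ and $\mu=(11,8,7,2,2)$. Showing the blocks at each stage, we have
\begin{align*}
(11,8)(7)(2,2)&\xrightarrow{-8}(8,8)(4,2)\xrightarrow{-6}(8,5)(2,1)\xrightarrow{-5}(5,5)(1)\\
&\xrightarrow{-4}(5,2)\xrightarrow{-3}(2,2)\xrightarrow{-2}(2)\xrightarrow{-2}\emptyset.
\end{align*}
Hence $\mathbf{s}(\mu)=(8,6,5,4,3,2,2)$ and $\varphi(\mu)=(7,7,5,4,3,2,1,1)$.
\end{example}

\begin{lemma}\label{lemchain}
Let $i\geq1$ and $0\leq r<k$. Then $b_k(\mu)>(i-1)k+r$ if and only if $\mu$ has parts $a_1,\ldots,a_i$ with $a_1>r$ and $a_{j+1}>a_j+k$ for $1\leq j<i$.
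\end{lemma}

\begin{proof}
Let $d_1>d_2>\cdots$ be the tops, so that $d_{j+1}$ is the largest part less than $d_j-k$. Every block but the last has weight $k$. Hence $b_k(\mu)>(i-1)k+r$ if and only if $d_i$ exists and exceeds $r$. In that case $d_i,\ldots,d_1$ is a sequence of the required kind. Conversely, given such a sequence, induction on $j$ shows that $d_j$ exists and $d_j\geq a_{i+1-j}$.
\end{proof}

Let $h=mk+r\geq1$ with $0\leq r<k$, and let $\nu\in\Rk$ satisfy
\begin{equation}\label{eqrange}
h-k<b_k(\nu)\leq h.
\end{equation}
Put $c_0=r$. For as long as possible, define
\begin{equation}\label{eqgreedy}
a_i=\text{the smallest part of $\nu$ larger than $c_{i-1}$},\qquad c_i=a_i+k.
\end{equation}
By Lemma \ref{lemchain}, $a_i$ exists precisely when $b_k(\nu)>(i-1)k+r$. So by \eqref{eqrange} the process stops after exactly $m$ steps. Let $\nu^{+h}\in\Rk$ be obtained from $\nu$ by replacing one copy of each $a_i$ with $c_i$, and adding a new part $r$ if $r>0$.

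\begin{lemma}\label{lemadd}
We have $b_k(\nu^{+h})=h$ and $\tau(\nu^{+h})=\nu$.
\end{lemma}

\begin{proof}
No part of $\nu^{+h}$ exceeds $c_m$, and none lies strictly between $c_{i-1}$ and $a_i=c_i-k$. Therefore the tops of its blocks are $c_m,\ldots,c_1$, followed by $c_0=r$ if $r>0$. Both assertions follow.
\end{proof}

\begin{theorem}\label{thmbij}
The map $\varphi$ is a well-defined bijection from $\Rk(n)$ to $\Sk(n)$.
\end{theorem}

\begin{proof}
Let $\pi\in\Sk(n)$ have columns $h_1\geq\cdots\geq h_d$, and put $h_{d+1}=0$. Then $0\leq h_j-h_{j+1}<k$ for all $j$. By Lemma \ref{lemadd}, we may start with the empty partition and add $h_d,h_{d-1},\ldots,h_1$ in turn. The result $\psi(\pi)\in\Rk(n)$ satisfies $\mathbf{s}(\psi(\pi))=\pi'$. So $\psi$ is injective, and it is bijective by Theorem \ref{thmGla}. Its inverse is $\varphi$.
\end{proof}

We keep the notation $\psi=\varphi^{-1}$ from now on.

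\section{Sweeps}\label{secsweep}

The construction above builds $\psi(\pi)$ one column of $\pi$ at a time. We now give an algorithm that produces its parts from the smallest to the largest. All congruences below are modulo $k$.

Let $\lambda$ be any partition, and list its columns in increasing order. Write an opening bracket under each column congruent to $1$ and a closing bracket under each column congruent to $0$. Match the brackets in the usual way. The unmatched closing brackets then precede the unmatched opening ones. Let $v(\lambda)$ be the number of unmatched opening brackets. The sweep $S\lambda$ is the partition obtained by shortening every column by $1$, except the columns that carry an unmatched closing bracket.

Let $n_1<n_2<\cdots$ be the positive integers not divisible by $k$. Thus $n_j=j$ for $j<k$, and $n_{j+k-1}=n_j+k$.

\begin{theorem}\label{thmsweep}
Let $\pi\in\Sk$. For every $j\geq1$, the multiplicity of $n_j$ in $\psi(\pi)$ is $v(S^{j-1}\pi)$. Moreover, $S^j\pi$ is empty for large $j$.
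\end{theorem}

\begin{proof}
Suppose that $\lambda$ is obtained from $\kappa$ by adjoining a column $h$ at least as long as every column of $\kappa$. Place it last in the list. Whether a closing bracket is matched depends only on the brackets before it. So the columns of $\kappa$ are swept in the same way in $\kappa$ and in $\lambda$. The new length $\bar h$ of the last column and the value of $v(\lambda)$ are as follows:
\begin{equation}\label{eqcases}
\begin{array}{l|c|l}
&\bar h&v(\lambda)\\ \hline
h\not\equiv0,1&h-1&v(\kappa)\\
h\equiv1&h-1&v(\kappa)+1\\
h\equiv0,\ v(\kappa)=0&h&v(\kappa)\\
h\equiv0,\ v(\kappa)>0&h-1&v(\kappa)-1
\end{array}
\end{equation}
Furthermore, $\bar h$ is at least as long as every column of $S\kappa$. This could fail only in the last case, through a column of $\kappa$ of length $h$ that is not shortened. But such a column comes after an unmatched opening bracket of $\kappa$, so it is matched. Hence \eqref{eqcases} applies at every subsequent sweep, until the last column and all the others have disappeared.

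We now use induction on the number of columns of $\pi$. Let $h=mk+r$ be the longest one, where $0\leq r<k$. Let $\kappa\in\Sk$ be obtained by removing it, and put $\nu=\psi(\kappa)$, so that $\psi(\pi)=\nu^{+h}$. We compare $v(S^{j-1}\pi)$ with $v(S^{j-1}\kappa)$, which is the multiplicity of $n_j$ in $\nu$.

If $r>0$, the long column is shortened in each of the first $r$ sweeps, and in the $r$-th it adds one to the count for $n_r=r$. In all cases it has length $mk$ after $r$ sweeps. If $m>0$, it keeps this length until the first sweep $j>r$ for which $n_j$ is a part of $\nu$. In the notation of \eqref{eqgreedy}, we have $n_j=a_1$, and the count for $a_1$ drops by one. The column is then shortened in every sweep up to sweep $j+k-1$, where it adds one to the count for $n_{j+k-1}=c_1$. Its length is now $(m-1)k$, and the same thing happens with $a_2$ and $c_2$, and so on. After $m$ such rounds the column has disappeared. The changes in the counts are exactly those that turn $\nu$ into $\nu^{+h}$.
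\end{proof}

\begin{example}
For the partition $\pi=\varphi(\mu)$ of Example \ref{exmap}, the sweeps are
\[
\begin{array}{c|l|c}
n_j&\text{columns of }S^{j-1}\pi&v\\ \hline
1&2,2,3,4,5,6,8&0\\
2&1,1,3,3,4,5,7&2\\
4&2,2,3,4,6&0\\
5&1,1,3,3,5&0
\end{array}
\qquad
\begin{array}{c|l|c}
n_j&\text{columns of }S^{j-1}\pi&v\\ \hline
7&2,2,4&1\\
8&1,1,3&1\\
10&2&0\\
11&1&1
\end{array}
\]
and we recover $\mu=(11,8,7,2,2)$.
\end{example}

\section{Canonical bases}\label{seccan}

This section states the published results that we use. Some of the sources interchange left and right; we write everything in one convention.

Consider the Kac--Moody algebra of type $A_{k-1}^{(1)}$. Its simple roots $\alpha_i$, coroots $\alpha_i^\vee$ and negative Chevalley generators $f_i$ are indexed by integers modulo $k$. Writing $[P]$ for $1$ if $P$ is true and $0$ otherwise, we have
\begin{equation}\label{eqcartan}
\langle\alpha_i^\vee,\alpha_l\rangle=2[l\equiv i]-[l\equiv i-1]-[l\equiv i+1].
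\end{equation}
Let $\mathfrak n$ be the Lie algebra over $\Q$ generated by the $f_i$. Let $U$ be its enveloping algebra, and put $f_i^{(a)}=f_i^a/a!$. The graded dual $U^*$ is a commutative algebra. It has the dual canonical basis $\{G_\bb\}$, specialized at $q=1$ and indexed by the crystal $B(\infty)$. The element $\bb_\infty$ of weight zero has $G_{\bb_\infty}=1$. We use the standard notation $\tilde e_i,\tilde f_i,\varepsilon_i$ for the crystal structure, and $\tilde e_i^*,\varepsilon_i^*$ for the starred structure. The exponent $\max$ means that an operator is applied as often as possible.

The first result is Lusztig's positivity theorem \cite[Theorem 14.4.13]{Lus}.

\begin{theorem}\label{factpos}
Every product $G_\bb G_{\bb'}$ is a nonnegative integer combination of basis elements. Every value $G_\bb(f_{i_1}^{(a_1)}\cdots f_{i_l}^{(a_l)})$ is a nonnegative integer.
\end{theorem}

The string of $\bb$ is the sequence $\Psi(\bb)=(x_1,x_2,\ldots)$ defined by
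\[x_j=\varepsilon_j^*\big((\tilde e_{j-1}^*)^{\max}\cdots(\tilde e_1^*)^{\max}\bb\big).\]
For a finitely supported sequence $x$, put $\sigma_j(x)=x_j+\sum_{l>j}\langle\alpha_j^\vee,\alpha_l\rangle x_l$. The next theorem is due to Kashiwara. For (a) see \cite[Section 5]{Kas1} and \cite[Section 3]{Kim}; for (b) see \cite{Kas2} and \cite[Section 2.4]{NZ}.

\begin{theorem}\label{factstr}
\begin{itemize}
\item[(a)] The functional $u\mapsto G_\bb(f_i^{(a)}u)$ is zero for $a>\varepsilon_i(\bb)$, and equals $G_{\tilde e_i^{\max}\bb}$ for $a=\varepsilon_i(\bb)$. The same holds for $u\mapsto G_\bb(uf_i^{(a)})$, with $\varepsilon_i^*$ and $\tilde e_i^*$ in place of $\varepsilon_i$ and $\tilde e_i$.
\item[(b)] The map $\Psi$ is injective. If $x=\Psi(\bb)$, then $\bb$ has weight $-\sum_j x_j\alpha_j$, and
\[\varepsilon_i(\bb)=\max_{j\equiv i}\sigma_j(x).\]
The operator $\tilde f_i$ adds $1$ to $x_j$ for the smallest $j\equiv i$ attaining this maximum. If $\varepsilon_i(\bb)>0$, then $\tilde e_i$ subtracts $1$ from $x_j$ for the largest such $j$.
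\end{itemize}
\end{theorem}

Let $\rho$ be the automorphism of the root lattice and of $B(\infty)$ induced by $i\mapsto i-1$. By this symmetry, (b) also holds for strings $(x_2,x_3,\ldots)$ formed with the word $(2,3,\ldots)$ in place of $(1,2,\ldots)$.

Put $\gamma_n=\alpha_1+\alpha_2+\cdots+\alpha_n$, and let $w_i$ be the reflection in $\alpha_i$. If $n\not\equiv0$, then \eqref{eqcartan} gives $\langle\alpha_1^\vee,\rho^{-1}\gamma_n\rangle=-1-[n+1\equiv0]$. It follows that $w_1\rho^{-1}\gamma_{n_j}=\gamma_{n_{j+1}}$, and so
\[w_1w_2\cdots w_{j-1}\alpha_j=\gamma_{n_j}\qquad(j\geq1).\]
These roots are positive. Hence every initial segment of the word $(1,2,3,\ldots)$ is reduced, and the theory of PBW bases applies to it.

For $\mu\in\Rk$, let $m_j(\mu)$ be the multiplicity of $n_j$ in $\mu$. Let $\bb(\mu)\in B(\infty)$ be the element with Lusztig datum $(m_1(\mu),m_2(\mu),\ldots)$ for this word. Its weight is $-\sum_i\gamma_{\mu_i}$. Note that
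\begin{equation}\label{eqlength}
\text{the coefficient of $\alpha_1$ in $\textstyle\sum_i\gamma_{\mu_i}$ exceeds that of $\alpha_0$ by $\ell(\mu)$.}
\end{equation}

Lusztig data are computed by Saito's crystal reflections. For $\bb\in B(\infty)$, put $\bb_0=\tilde e_1^{\max}\bb$ and
\begin{equation}\label{eqsaito}
\Sigma\bb=\rho\big(\tilde f_1^{\,c}(\tilde e_1^*)^{\max}\bb_0\big),\qquad c=\varepsilon_1^*(\bb_0)+\langle\alpha_1^\vee,\operatorname{wt}\bb_0\rangle.
\end{equation}
The following is due to Saito \cite{Sai} and Lusztig \cite{Lus2}; see also \cite[Section 4]{Kim}.

\begin{theorem}\label{factsaito}
The map $\bb\mapsto(\varepsilon_1(\bb),\Sigma\bb)$ is injective. For $\mu\in\Rk$ we have $\varepsilon_1(\Sigma^{j-1}\bb(\mu))=m_j(\mu)$ for all $j$, and $\Sigma^j\bb(\mu)=\bb_\infty$ for large $j$.
\end{theorem}

We abbreviate $G_{\bb(\mu)}$ to $F_\mu$. In one lemma we also need the dual canonical basis before specialization. Its structure constants are Laurent polynomials in $q$, whose values at $q=1$ are those of the $G_\bb$. Its elements are fixed by the dual bar involution, which sends $q$ to $q^{-1}$ and reverses products of homogeneous elements up to a power of $q$. Let $F_\mu^q$ be the element indexed by $\bb(\mu)$, and let $Y_\mu$ be the corresponding dual PBW element. The next theorem is in Kimura \cite[Section 4]{Kim}. The algebra in (c) is the coordinate ring of a unipotent subgroup, as described in \cite[Section 8]{GLS}.

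\begin{theorem}\label{factpbw}
\begin{itemize}
\item[(a)] The $Y_\mu$ are linearly independent. We have $Y_{(n)}=F^q_{(n)}$, and $Y_\mu$ is a power of $q$ times the product of the $Y_{(\mu_i)}$ in increasing order of the parts. The matrix expressing the $F_\mu^q$ in the $Y_\nu$ is unitriangular for the lexicographic order on Lusztig data, and its off-diagonal entries lie in $q\Q[q]$.
\item[(b)] If $a<c$ are not divisible by $k$, then $Y_{(c)}Y_{(a)}$ is a power of $q$ times $Y_{(a)}Y_{(c)}$, plus a combination of elements $Y_\nu$ of the same weight in which all parts of $\nu$ lie strictly between $a$ and $c$.
\item[(c)] The $F_\mu$ with $g(\mu)\leq n_J$ span the space of those $G\in U^*$ for which $G(ux)=0$ whenever $u\in U$ and $x\in\mathfrak n$ is a root vector whose root is not among $-\gamma_{n_1},\ldots,-\gamma_{n_J}$.
\end{itemize}
\end{theorem}

\section{Strings}\label{secstr}

In this section we embed the ring of symmetric functions in $U^*$ and prove that $\bb(\mu)$ has string $\varphi(\mu)$.

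For $G\in U^*$, define a formal series in $t_1,t_2,\ldots$ by
\[\widehat G=\sum_{x}G\big(\cdots f_3^{(x_3)}f_2^{(x_2)}f_1^{(x_1)}\big)\,t_1^{x_1}t_2^{x_2}t_3^{x_3}\cdots,\]
where $x$ runs over the finitely supported sequences of nonnegative integers. Since each $\exp(t_jf_j)$ is group-like, $G\mapsto\widehat G$ is a ring homomorphism. Order the monomials lexicographically, with $t_1>t_2>\cdots$. Repeated use of Theorem \ref{factstr}(a) gives
\begin{equation}\label{eqlead}
\widehat G_\bb=t^{\Psi(\bb)}+\text{smaller monomials}.
\end{equation}
Since $\Psi$ is injective, the leading monomial of any nonzero $\widehat G$ is $t^{\Psi(\bb)}$ for some $G_\bb$ occurring in $G$.

Let $f_i$ act on $\Q[z]$ by $f_iz^{n-1}=[n\equiv i]\,z^n$. Every monomial in a Serre relation acts as zero, so this makes $\Q[z]$ a $U$-module. The action commutes with multiplication by $z^k$, and it respects weights if $z^n$ is given weight $-\gamma_n$. Define $e_n\in U^*$ by
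\[u\cdot1=\sum_{n\geq0}e_n(u)z^n,\]
and put $e_\kappa=e_{\kappa_1}e_{\kappa_2}\cdots$ for a partition $\kappa$. Then $e_0=1$, and $\widehat e_n$ is the sum of the monomials $t_{j_1}\cdots t_{j_n}$ with $j_1<\cdots<j_n$ and $j_i\equiv i$. These monomials are squarefree, and $t_1\cdots t_n$ is one of them. Multiplying over the columns of a partition, we obtain the following.

\begin{lemma}\label{leme}
Let $\lambda$ be a partition. The monomial $t^\lambda$ has coefficient $1$ in $\widehat e_{\lambda'}$, and every monomial $t^x$ of $\widehat e_{\lambda'}$ satisfies $x_1+\cdots+x_j\leq\lambda_1+\cdots+\lambda_j$ for all $j$.
\end{lemma}

In particular, $t^\lambda$ is the leading monomial of $\widehat e_{\lambda'}$. This has two consequences. First, every partition $\lambda$ is the string of an element $\bb_\lambda\in B(\infty)$, and $G_{\bb_\lambda}$ occurs in $e_{\lambda'}$ with coefficient $1$. Second, $e_1,e_2,\ldots$ are algebraically independent. We identify them with the elementary symmetric functions, so that the ring $\Lambda=\Z[e_1,e_2,\ldots]$ of symmetric functions becomes a subring of $U^*$.

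The forms $\sigma_j$ are linear, and for a single column the sum defining them telescopes by \eqref{eqcartan}. Thus, with $h$ running over the columns of $\lambda$,
\begin{equation}\label{eqsigma}
\sigma_j(\lambda)=\#\{h\geq j:h\equiv j\}-\#\{h\geq j:h\equiv j-1\}.
\end{equation}

\begin{lemma}\label{lemcol}
For every $n\geq0$, we have $e_n=G_{\bb_{(1^n)}}$.
\end{lemma}

\begin{proof}
This is clear for $n=0$. Let $n\geq1$ and $\bb=\bb_{(1^n)}$. By \eqref{eqsigma} and Theorem \ref{factstr}(b), we have $\varepsilon_i(\bb)=[i\equiv n]$ and $\tilde e_n\bb=\bb_{(1^{n-1})}$. Theorem \ref{factstr}(a) and induction give
\[G_\bb(f_iu)=[i\equiv n]\,e_{n-1}(u)=e_n(f_iu)\]
for all $i$ and $u$. Both functionals vanish at $1$, so they are equal.
\end{proof}

\begin{lemma}\label{lemsaito}
For every partition $\lambda$, we have $\varepsilon_1(\bb_\lambda)=v(\lambda)$ and $\Sigma\bb_\lambda=\bb_{S\lambda}$.
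\end{lemma}

\begin{proof}
Consider the bracket word of $\lambda$. The surplus of a suffix is its number of opening brackets minus its number of closing brackets. By \eqref{eqsigma}, for $j\equiv1$ the number $\sigma_j(\lambda)$ is the surplus of the suffix formed by the columns of length at least $j$. The largest surplus of any suffix is $v(\lambda)$. We make two observations.

If $v(\lambda)>0$, the shortest suffix with surplus $v(\lambda)$ begins at the first unmatched opening bracket. This bracket is not directly preceded by another opening bracket. So its column is the first one of its length $j$, and $j$ is the largest index congruent to $1$ at which $\sigma_j(\lambda)$ is maximal.

If there is an unmatched closing bracket, the longest suffix with surplus $v(\lambda)$ begins just after the last one. This bracket is not directly followed by another closing bracket. So its column is the last one of its length $h$, and $h+1$ is the smallest index congruent to $1$ at which $\sigma_j(\lambda)$ is maximal. Note that $h+1>1$.

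Since $\sigma_j(\lambda)=0$ for large $j$, the first observation shows that $\varepsilon_1(\bb_\lambda)=v(\lambda)$. It also shows that $\tilde e_1$ shortens the column of the first unmatched opening bracket. That bracket becomes an unmatched closing bracket, or disappears if the column had length $1$. The matched pairs do not change. Hence $\bb_0=\tilde e_1^{\max}\bb_\lambda$ equals $\bb_\kappa$, where $\kappa$ is obtained by shortening all columns with an unmatched opening bracket. The exponent in \eqref{eqsaito} is
\[c=\kappa_1-\sum_{l\geq1}\langle\alpha_1^\vee,\alpha_l\rangle\kappa_l=-\sigma_1(\kappa),\]
which is the number of unmatched closing brackets of $\kappa$.

The element $(\tilde e_1^*)^{\max}\bb_0$ has string $(\kappa_2,\kappa_3,\ldots)$ for the word $(2,3,\ldots)$. The action of $\tilde f_1$ on such strings is governed by the same forms $\sigma_j$, with $j>1$. By the second observation, each of the $c$ applications of $\tilde f_1$ lengthens the column of the last unmatched closing bracket, and again the matched pairs do not change. So $\tilde f_1^{\,c}$ restores the surviving columns that were shortened above, and lengthens the columns with an unmatched closing bracket in $\lambda$.

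Finally, applying $\rho$ and renumbering the entries from $1$ amounts to deleting the first row, which shortens every column by one. The result is $S\lambda$.
\end{proof}

\begin{theorem}\label{thmstring}
For every $\mu\in\Rk$, the string of $\bb(\mu)$ is $\varphi(\mu)$.
\end{theorem}

\begin{proof}
Put $\pi=\varphi(\mu)$. By Lemma \ref{lemsaito} and Theorem \ref{thmsweep}, we have $\varepsilon_1(\Sigma^{j-1}\bb_\pi)=m_j(\mu)$ for all $j$, and $\Sigma^j\bb_\pi=\bb_\infty$ for large $j$. By Theorem \ref{factsaito}, the element $\bb(\mu)$ has the same properties. The injectivity in that theorem gives $\Sigma^j\bb_\pi=\Sigma^j\bb(\mu)$ for all $j\geq0$, by descending induction.
\end{proof}

\section{Triangularity}\label{sectri}

We now show that each $F_\mu$ is a symmetric function, and bound its expansions in the power sums $p_\nu$ and the Schur functions $s_\lambda$. Our notation for symmetric functions is that of \cite{Mac}.

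Put $E(z)=\sum_{n\geq0}e_nz^n$ and $E_0(z)=\sum_{j\geq0}e_{jk}z^{jk}$. Define $y_n\in\Lambda$ for $n\not\equiv0$ by
\[\frac{E(z)}{E_0(z)}=1+\sum_{n\not\equiv0}y_nz^n.\]
For $\mu\in\Rk$, let $y_\mu=y_{\mu_1}y_{\mu_2}\cdots$. Finally, let $\Gamma=\Lambda\cap\Q[p_n:n\not\equiv0]$.

\begin{lemma}\label{lemy}
The $y_\mu$ form a $\Z$-basis of $\Gamma$. Moreover, $y_\mu$ is $\pm p_\mu/a(\mu)$ plus a rational combination of the $p_\nu$ with $\nu\in\Rk$ and $\nu\dlt\mu$.
\end{lemma}

\begin{proof}
We have $\log E(z)=\sum_{n\geq1}(-1)^{n-1}p_nz^n/n$, and $\log E_0(z)$ is a series in $z^k$. Hence, for $n\not\equiv0$, the coefficient of $z^n$ in $\log(E/E_0)$ is $\pm p_n/n$. This coefficient is also $y_n$ plus a polynomial in the $y_m$ with $m<n$. By induction, $y_n$ is $\pm p_n/n$ plus a polynomial in the $p_m$ with $m<n$ and $m\not\equiv0$. Splitting a part lowers a partition in dominance order, so the second assertion follows.

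In particular, the $y_n$ generate $\Q[p_n:n\not\equiv0]$. Since $y_n-e_n\in\Z[e_1,\ldots,e_{n-1}]$, the ring $\Lambda$ is a polynomial ring over $\Z$ in the $y_n$ and the $e_{jk}$ with $j\geq1$. This proves the first assertion.
\end{proof}

\begin{lemma}\label{lemroot}
For $n\not\equiv0$, we have $F_{(n)}=\pm y_n$.
\end{lemma}

\begin{proof}
Let $x\in\mathfrak n$ be a root vector, and define $(R_xG)(u)=G(ux)$. This is a derivation of $U^*$, which we apply to power series coefficientwise. Write $x\cdot1=cz^d$. The series $R_xE(z)$ takes the value $c\,u\cdot z^d$ at $u$. If $c=0$, then $R_xy_n=0$. If $d\equiv0$, then $R_xE=cz^dE$ and $R_xE_0=cz^dE_0$, so that $R_x(E/E_0)=0$. In the remaining case $x$ has root $-\gamma_d$ with $d\not\equiv0$. Here $R_xE$ and $R_xE_0$ are divisible by $z^d$, so $R_xy_n=0$ whenever $d>n$.

By Theorem \ref{factpbw}(c), $y_n$ is a combination of the $F_\mu$. Since $\gamma_a+\gamma_{jk}=\gamma_{a+jk}$, it is homogeneous of the same weight as $e_n$. By \eqref{eqlength}, the only $F_\mu$ of this weight is $F_{(n)}$. Thus $y_n$ is a multiple of $F_{(n)}$.

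Write $n=mk+r$ with $0<r<k$. The partition $\varphi((n))$ has columns $(k^m,r)$. By Theorem \ref{thmstring}, \eqref{eqlead} and Lemma \ref{leme}, the coefficient of $e_k^me_r$ in $F_{(n)}$ is $1$. Its coefficient in $y_n$ is $(-1)^m$.
\end{proof}

The next lemma gives the bound for conjugacy classes.

\begin{lemma}\label{lemclass}
For $\mu\in\Rk$, the element $F_\mu$ is $\pm y_\mu$ plus an integer combination of the $y_\nu$ with $\nu\dlt\mu$.
\end{lemma}

\begin{proof}
By \eqref{eqlength}, every $\nu$ occurring in Theorem \ref{factpbw}(b) has exactly two parts, whose sum is $a+c$. Hence $\nu\dlt(c,a)$. Consider a product of the factors $Y_{(\mu_i)}$ in any order. Interchanging two adjacent factors multiplies it by a power of $q$ and adds products that belong to partitions strictly dominated by $\mu$. By induction on dominance, every such product is a combination of the $Y_\nu$ with $\nu\dle\mu$. This applies to the image $\overline{Y_\mu}$ under the dual bar involution. The coefficient of $Y_\mu$ in $\overline{Y_\mu}$ is $1$, by the unitriangularity in Theorem \ref{factpbw}(a).

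Write $F_\mu^q=\sum_\nu c_\nu(q)Y_\nu$. Suppose that $c_\nu\neq0$ for some $\nu$ not dominated by $\mu$, and choose such a $\nu$ maximal in dominance order. It is then maximal among all partitions with a nonzero coefficient. Comparing the coefficients of $Y_\nu$ in $\overline{F_\mu^q}=F_\mu^q$ gives $c_\nu(q^{-1})=c_\nu(q)$. This is impossible for a nonzero element of $q\Q[q]$.

Now set $q=1$ and use Lemma \ref{lemroot}. We obtain the assertion with rational coefficients. By Theorem \ref{factpos}, each $y_\mu=\pm\prod_iF_{(\mu_i)}$ is an integer combination of basis elements. So the inverse transition matrix is integral and triangular with diagonal entries $\pm1$, and the coefficients are integers.
\end{proof}

In particular $F_\mu\in\Lambda$. We turn to the bound for irreducible characters.

\begin{lemma}\label{lemchar}
Let $\mu\in\Rk$ and $\pi=\varphi(\mu)$. Then $F_\mu$ is $e_{\pi'}$ plus an integer combination of the $e_{\lambda'}$ with $\lambda\dlt\pi$. Consequently $F_\mu$ is $s_\pi$ plus an integer combination of the $s_\lambda$ with $\lambda\dlt\pi$.
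\end{lemma}

\begin{proof}
By Lemma \ref{lemcol} and Theorem \ref{factpos}, $e_{\pi'}$ is a nonnegative combination of the $G_\bb$. One of its terms is $G_{\bb_\pi}$, which equals $F_\mu$ by Theorem \ref{thmstring}. All the series $\widehat G_\bb$ have nonnegative coefficients. Therefore every monomial of $\widehat F_\mu$ occurs in $\widehat e_{\pi'}$.

Write $F_\mu=\sum_\lambda d_\lambda e_{\lambda'}$, and let $\lambda$ be maximal in dominance order with $d_\lambda\neq0$. By Lemma \ref{leme}, the coefficient of $t^\lambda$ in $\widehat F_\mu$ is $d_\lambda$. So $t^\lambda$ occurs in $\widehat e_{\pi'}$, and the same lemma gives $\lambda\dle\pi$. Thus $d_\lambda=0$ unless $\lambda\dle\pi$, and $d_\pi=1$ by \eqref{eqlead}. The last assertion holds because $e_{\lambda'}$ is $s_\lambda$ plus Schur functions that are lower in dominance order \cite[Chapter I, Section 6]{Mac}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmain}]
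The characteristic map $\theta\mapsto\sum_\nu\theta(\nu)p_\nu/z_\nu$ identifies the generalized characters of the symmetric groups with $\Lambda$. It sends $\chi^\lambda$ to $s_\lambda$ and the induction product to multiplication \cite[Chapter I, Section 7]{Mac}. The generalized characters vanishing outside $\Rk$ correspond to $\Gamma$. Let $\theta_\mu$ correspond to $F_\mu$. Part (a) is Lemma \ref{lemchar}. Part (b) and the first assertion of (c) follow from Lemmas \ref{lemy} and \ref{lemclass}. Since $\Gamma$ is a ring, the second assertion of (c) follows from Theorem \ref{factpos}.
\end{proof}

\section{Character tables}\label{secchar}

For $\mu,\nu\in\Rk(n)$, write
\[F_\mu=\sum_\lambda l_{\lambda\mu}s_\lambda,\qquad p_\nu=\sum_{\mu}u_{\mu\nu}F_\mu.\]
By Theorem \ref{thmmain}, these coefficients are integers, and
\begin{equation}\label{eqLU}
\begin{aligned}
l_{\lambda\mu}&=0\ \text{ unless }\lambda\dle\varphi(\mu),&\qquad l_{\varphi(\mu)\mu}&=1,\\
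u_{\mu\nu}&=0\ \text{ unless }\mu\dle\nu,& u_{\nu\nu}&=\pm a(\nu).
\end{aligned}
\end{equation}
Frobenius's formula $p_\nu=\sum_\lambda\chi^\lambda(\nu)s_\lambda$ gives the factorization
\begin{equation}\label{eqfact}
\chi^\lambda(\nu)=\sum_{\mu\in\Rk(n)}l_{\lambda\mu}u_{\mu\nu}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thmrank}]
Let $M=\{\mu\in D:\varphi(\mu)\in B\}$. For $\lambda\in B$ and $\nu\in D$, only the terms with $\mu\in M$ survive in \eqref{eqfact}. So $X(B,D)$ is the product of a $B\times M$ matrix and an $M\times D$ matrix. In the first, the rows indexed by $\varphi(M)$ form a unitriangular matrix. In the second, the columns indexed by $M$ form a triangular matrix with nonzero diagonal. Hence the first factor is injective, the second is surjective, and the product has rank $|M|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmbasic}]
For $\mu\in D$, let $u_\mu$ be the row vector $(u_{\mu\nu})_{\nu\in D}$. These vectors form a triangular matrix with determinant $\pm\prod_{\mu\in D}a(\mu)$. By \eqref{eqfact}, the restriction of $\chi^\lambda$ to $D$ is an integer combination of the $u_\mu$ with $\mu\in D$ and $\varphi(\mu)\dge\lambda$. For $\lambda\in\varphi(D)$ this system is unitriangular, which proves the determinant formula. Solving it expresses each $u_\mu$ as an integer combination of the restrictions of the $\chi^\pi$ with $\pi\in\varphi(D)$ and $\pi\dge\varphi(\mu)$. The other assertions follow.
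\end{proof}

The two bounds in Theorem \ref{thmmain} cannot be improved, in the following strong sense.

\begin{theorem}\label{thmsharp}
Let $\theta$ be a class function on $S_n$ that vanishes outside $\Rk(n)$. Let $\pi$ be maximal in dominance order among the partitions $\lambda$ such that $\chi^\lambda$ occurs in $\theta$. Then $\pi\in\Sk$, and $\theta(\nu)\neq0$ for some $\nu\dge\psi(\pi)$.
\end{theorem}

\begin{proof}
Write $\theta=\sum_{\mu\in M}c_\mu\theta_\mu$ with all $c_\mu\neq0$. By Theorem \ref{thmmain}(a), the maximal constituents of $\theta$ are labelled by the maximal elements of $\varphi(M)$. Hence $\pi=\varphi(\mu)$ for some $\mu\in M$. Choose a maximal element $\nu$ of $M$ with $\nu\dge\mu$. By Theorem \ref{thmmain}(b), $\theta(\nu)=c_\nu\theta_\nu(\nu)\neq0$.
\end{proof}

\begin{corollary}\label{corsub}
For all $\pi,\kappa\in\Sk$, we have $\psi(\pi+\kappa)\dle\psi(\pi)\cup\psi(\kappa)$.
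\end{corollary}

\begin{proof}
By Lemma \ref{lemchar}, the product $F_{\psi(\pi)}F_{\psi(\kappa)}$ is $s_{\pi+\kappa}$ plus lower Schur functions. It involves $p_\nu$ only for $\nu\dle\psi(\pi)\cup\psi(\kappa)$. Now apply Theorem \ref{thmsharp}.
\end{proof}

This subadditivity is the reason why $\varphi$ respects the lecture hall inequalities.

\begin{proof}[Proof of Theorem \ref{thmLH}]
Let $k=2$, and let $D$ be the ideal of odd partitions of $n$ with all parts less than $2N$. By Theorem \ref{thmbasic}, it suffices to show that $\varphi(D)$ consists of the partitions of $n$ in $\LH_N$. By Theorem \ref{thmBE}, it is enough to prove that $g(\psi(\pi))<2N$ for all $\pi\in\LH_N$. We use induction on $|\pi|$.

Suppose that $\pi_1\leq N$. Then $\psi(\pi)$ is built by adding at most $N$ columns. The first produces the partition $(1)$, and each later one raises the largest part by at most $2$. So $g(\psi(\pi))<2N$.

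If $\pi_1>N$, write $\pi=\alpha+\beta$ with $\alpha_i=\min(\pi_i,N+1-i)$; compare \cite{BBKSZ}. If $r_i=\pi_i/(N+1-i)$, the corresponding ratios for $\alpha$ and $\beta$ are $\min(r_i,1)$ and $\max(r_i-1,0)$. Hence $\alpha$ and $\beta$ are nonempty members of $\LH_N$. Corollary \ref{corsub} and the induction hypothesis give
\[g(\psi(\pi))\leq\max\{g(\psi(\alpha)),g(\psi(\beta))\}<2N.\qedhere\]
\end{proof}

\begin{remark}
The description of $\varphi(D)$ in this proof is the theorem on the lecture hall length that Wang and Zhang establish combinatorially in \cite[Sections 4--7]{WZ}.
\end{remark}

We close this section with two other tables. When $k$ is prime, let $\phi^\pi$ be the Brauer character of James's simple module $D^\pi$ in characteristic $k$, where $\pi\in\Sk$. When $k=2$, let $P_\pi$ be Schur's $P$-function, and define $\xi^\pi(\nu)$ by $p_\nu=\sum_\pi\xi^\pi(\nu)P_\pi$. The table of spin characters of $S_n$ on the classes of odd type is obtained from $(\xi^\pi(\nu))$ by rescaling rows and columns by powers of $2$; see \cite[Chapter III, Section 8]{Mac}.

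\begin{theorem}\label{thmother}
The rank formula of Theorem \ref{thmrank}, with rows indexed by $B\cap\Sk$, and the determinant formula of Theorem \ref{thmbasic} hold for the tables $(\phi^\pi(\nu))$ and $(\xi^\pi(\nu))$.
\end{theorem}

\begin{proof}
In both cases the entries are the coefficients of $p_\nu$ in a family $(\Phi_\pi)_{\pi\in\Sk}$ of elements of $\Gamma$ such that $\Phi_\pi$ is $s_\pi$ plus Schur functions lower in dominance order. In the first case $\Phi_\pi$ corresponds to the character of the projective cover of $D^\pi$, and this property is James's theorem on decomposition numbers \cite[Section 12]{Jam}. In the second case $\Phi_\pi=P_\pi$; see \cite[Chapter III, Sections 2 and 8]{Mac}.

Expand $\Phi_\pi$ in the $F_\mu$ and compare maximal Schur terms, as in the proof of Theorem \ref{thmsharp}. We find that $\Phi_\pi$ is $F_{\psi(\pi)}$ plus an integer combination of the $F_\mu$ with $\varphi(\mu)\dlt\pi$. Inverting this relation, we see that \eqref{eqLU} and \eqref{eqfact} hold with the $\Phi_\pi$ in place of the Schur functions. The proofs above then apply without change.
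\end{proof}

\section{Concluding remarks}\label{seccr}

\subsection{Complementary minors}

As in \cite{BO}, each determinant in Theorem \ref{thmbasic} has a complementary one. Let $X$ be the full character table. Its inverse has entries $\chi^\lambda(\nu)/z_\nu$, so $(\det X)^2=\prod_\nu z_\nu$. The case $k>n$ of Theorem \ref{thmbasic} gives $|\det X|=\prod_\nu a(\nu)$, and hence $|\det X|=\prod_\nu z_\nu/a(\nu)$. Now delete from $X$ the columns in an ideal $D$ and the rows in $\varphi(D)$. By Jacobi's theorem on complementary minors, the remaining matrix has determinant
\[\pm\prod_{\nu\notin D}\frac{z_\nu}{a(\nu)}.\]

\subsection{Burge's correspondence}

Let $k=2$, and replace each odd part $2j-1$ by $j$. The operation $\tau$ then becomes an operation on frequency sequences which Burge \cite{Bur} introduced in his study of the Rogers--Ramanujan identities. Irving, Ko\v{s}ir and Mastnak \cite{IKM} used the same operation to describe the Jordan type of a generic nilpotent matrix commuting with a given one. We do not know a direct link between commuting matrices and the ranks in Theorem \ref{thmrank}. Such a link might give a proof of that theorem without canonical bases.

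\subsection{Positivity}

Theorem \ref{thmmain} produces generalized characters, and we have not proved that they are characters. The simplest ones are. For instance, $F_{(1^n)}=e_1^n$ corresponds to the regular representation. For $k=2$, the function $F_{(3)}=s_{(2,1)}$ corresponds to a character of defect zero.

\begin{question}
Is every $\theta_\mu$ the character of a representation of $S_n$? When $k$ is prime, is it the character of a projective module in characteristic $k$?
\end{question}

If the second answer is yes, then the projective cover of $D^{\varphi(\mu)}$ is a summand of that module, and the numbers $l_{\lambda\mu}$ are upper bounds for the decomposition numbers of $S_n$.

\begin{thebibliography}{99}
\small

\bibitem{BBKSZ} M. Beck, B. Braun, M. K\"oppe, C.D. Savage and Z. Zafeirakopoulos, Generating functions and triangulations for lecture hall cones, SIAM J. Discrete Math. 30 (2016), 1470--1479.

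\bibitem{BG} A. Berenstein and D. Grigoriev, Valuations, bijections, and bases, arXiv:2405.00470.

\bibitem{BO} C. Bessenrodt and J.B. Olsson, Submatrices of character tables and basic sets, J. Combin. Theory Ser. A 119 (2012), 1774--1788.

\bibitem{BOS} C. Bessenrodt, J.B. Olsson and R.P. Stanley, Properties of some character tables related to the symmetric groups, J. Algebraic Combin. 21 (2005), 163--177.

\bibitem{BE} M. Bousquet-M\'elou and K. Eriksson, Lecture hall partitions, Ramanujan J. 1 (1997), 101--111.

\bibitem{Bur} W.H. Burge, A correspondence between partitions related to generalizations of the Rogers--Ramanujan identities, Discrete Math. 34 (1981), 9--15.

\bibitem{GLS} C. Gei\ss, B. Leclerc and J. Schr\"oer, Kac--Moody groups and cluster algebras, Adv. Math. 228 (2011), 329--433.

\bibitem{Gla} J.W.L. Glaisher, A theorem in partitions, Messenger of Math. 12 (1883), 158--170.

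\bibitem{IKM} J. Irving, T. Ko\v{s}ir and M. Mastnak, A proof of the Box Conjecture for commuting pairs of matrices, arXiv:2403.18574.

\bibitem{Jam} G.D. James, The Representation Theory of the Symmetric Groups, Lecture Notes in Math. 682, Springer, 1978.

\bibitem{Kas1} M. Kashiwara, Global crystal bases of quantum groups, Duke Math. J. 69 (1993), 455--485.

\bibitem{Kas2} M. Kashiwara, The crystal base and Littelmann's refined Demazure character formula, Duke Math. J. 71 (1993), 839--858.

\bibitem{Kat} L. Katth\"an, The lecture hall cone as a toric deformation, arXiv:1809.01377.

\bibitem{Kim} Y. Kimura, Quantum unipotent subgroup and dual canonical basis, Kyoto J. Math. 52 (2012), 277--331.

\bibitem{KOR} B. K\"ulshammer, J.B. Olsson and G.R. Robinson, Generalized blocks for symmetric groups, Invent. Math. 151 (2003), 513--552.

\bibitem{Lus} G. Lusztig, Introduction to Quantum Groups, Progr. Math. 110, Birkh\"auser, 1993.

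\bibitem{Lus2} G. Lusztig, Braid group action and canonical bases, Adv. Math. 122 (1996), 237--261.

\bibitem{Mac} I.G. Macdonald, Symmetric Functions and Hall Polynomials, 2nd ed., Oxford University Press, 1995.

\bibitem{NZ} T. Nakashima and A. Zelevinsky, Polyhedral realizations of crystal bases for quantized Kac--Moody algebras, Adv. Math. 131 (1997), 253--278.

\bibitem{Ols} J.B. Olsson, Regular character tables of symmetric groups, Electron. J. Combin. 10 (2003), Note 3.

\bibitem{Sai} Y. Saito, PBW basis of quantized universal enveloping algebras, Publ. Res. Inst. Math. Sci. 30 (1994), 209--232.

\bibitem{Sav} C.D. Savage, The mathematics of lecture hall partitions, J. Combin. Theory Ser. A 144 (2016), 443--475.

\bibitem{WZ} A.Y.Z. Wang and L. Zhang, Euler's partition theorem and lecture hall partition theorem, arXiv:2607.16690.

\end{thebibliography}

\end{document}
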